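\documentclass[11pt]{article}
\usepackage{amsthm, amsmath}
\usepackage{fullpage}
\def\floor#1{\left\lfloor#1\right\rfloor}
\def\ceil#1{\left\lceil#1\right\rceil}
\def\mad{{\rm{mad}}}
\def\lc{{\rm{lc}}}
\def\lcl{{\rm{lc_{\ell}}}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Linear Choosability of Planar Graphs and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear list chromatic number $\lcl(G)$ of a graph with maximum degree $\Delta\ge1$ is at least $\ceil{\Delta/2}+1$. We show that for large classes of sparse graphs this bound is exact or nearly so: (1) there is an absolute constant $C$ such that every planar graph, with no restriction on girth, has $\lcl(G)\le\ceil{\Delta/2}+C$; (2) if $\mad(G)<4-\eps$ and $\Delta$ is large in terms of $\eps$, then $\lcl(G)=\ceil{\Delta/2}+1$; (3) the same equality holds for planar graphs with girth at least 5 and large $\Delta$. The number 4 in (2) and the girth in (3) are best possible.
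\end{abstract}

\section{Introduction}

A proper vertex coloring is {\it acyclic}, in the sense of Gr\"unbaum~\cite{Gr}, if every cycle receives at least three colors. It is {\it $k$-frugal} if no color appears more than $k$ times in the neighborhood of any vertex. This notion is due to Hind, Molloy, and Reed~\cite{HMR}; some authors shift $k$ by one. Yuster~\cite{Y} called a coloring {\it linear} if it is acyclic and 2-frugal, that is, if any two color classes induce disjoint paths. The least number of colors in a linear coloring of $G$ is $\lc(G)$. Esperet, Montassier, and Raspaud~\cite{EMR} introduced the list version $\lcl(G)$, the least $k$ such that $G$ can be linearly colored from every assignment of lists of size $k$.

The neighbors of a vertex of degree $\Delta(G)\ge1$ need at least $\ceil{\Delta(G)/2}$ colors, so
$$\lcl(G)\ge\lc(G)\ge\ceil{\Delta(G)/2}+1.$$
In general $\lc(G)$ can have order $\Delta(G)^{3/2}$~\cite{Y}. Cranston and Yu~\cite{CY} asked whether sparse graphs stay within an additive constant of the lower bound; for planar graphs the question goes back to~\cite{EMR,RW}. Write $g(G)$ for the girth of $G$, and $\mad(G)$ for the largest average degree of a subgraph of $G$.

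\begin{theoremA}[\cite{CY}] For every graph $G$:\\
(1)~$\lcl(G)\le\ceil{\Delta(G)/2}+4$ when $G$ is planar and $g(G)\ge5$.\\
(2)~$\lcl(G)\le\ceil{\Delta(G)/2}+2$ when $\mad(G)<3$ and $\Delta(G)\ge9$.\\
(3)~$\lcl(G)=\ceil{\Delta(G)/2}+1$ when $\mad(G)<12/5$ and $\Delta(G)\ge3$.
\end{theoremA}

Cranston and Yu also sketched a proof that 4 can be lowered to 3 in (1) when $\Delta(G)\ge15$. The results closest to ours are the following; see \cite{CLZ,DL,LY} for further refinements.

\begin{theoremB} For every graph $G$:\\
(1)~\cite{LWR} $\lc(G)\le\frac9{10}\Delta(G)+5$ when $G$ is planar and $\Delta(G)\ge52$.\\
(2)~\cite{WW} $\lc(G)\le\ceil{\Delta(G)/2}+8$ when $G$ is planar and has no 4-cycles.\\
(3)~\cite{CH} $\lcl(G)=\ceil{\Delta(G)/2}+1$ when $\mad(G)<3-\eps$ and $\Delta(G)$ is large in terms of $\eps>0$.
\end{theoremB}

Without acyclicity, Amini, Esperet, and van den Heuvel~\cite{AEH} showed that planar graphs have 2-frugal colorings from lists of size $(\frac34+o(1))\Delta(G)$. They conjectured that for even $k$ and $\Delta(G)\ge\max\{2k,8\}$, every planar graph has a $k$-frugal coloring with $\ceil{\Delta(G)/k}+2$ colors.

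We answer the question of Cranston and Yu for all planar graphs. We also determine $\lcl(G)$ exactly under each hypothesis of Theorem~A, once $\Delta(G)$ is large.

\begin{theorem}\label{main}
Let $G$ be a graph, let $C=2\cdot10^{11}$, and let $0<\eps<4$.\\
(1)~If $G$ is planar, then $\lcl(G)\le\ceil{\Delta(G)/2}+C$.\\
(2)~If $\mad(G)<4-\eps$ and $\Delta(G)\ge10\ceil{32/\eps}^9$, then $\lcl(G)=\ceil{\Delta(G)/2}+1$.\\
(3)~If $G$ is planar, $g(G)\ge5$, and $\Delta(G)\ge2\cdot10^{16}$, then $\lcl(G)=\ceil{\Delta(G)/2}+1$.
\end{theorem}

Our proof of (1) also gives the conjecture of~\cite{AEH} for every even $k$, with $C$ in place of 2, and it does so for acyclic list colorings.

To see that Theorem~\ref{main} is sharp, consider a linear coloring of $K_{2,\Delta}$ with $\Delta\ge2$. If the two vertices on the small side share a color, then all other vertices have distinct colors. If not, then neither of their colors appears on the large side. So $\lc(K_{2,\Delta})\ge\ceil{\Delta/2}+2$. This graph is planar, has girth 4, and has maximum average degree $4\Delta/(\Delta+2)<4$. Hence (2) fails if we assume only $\mad(G)<4$, and (3) fails for girth 4, however large $\Delta(G)$ is. Also, $C$ cannot be less than 2.

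We have not optimized the constants, and for small $\Delta(G)$ the earlier bounds remain better. In particular, we do not settle the conjecture of~\cite{CY} that Theorem~A(2) holds without its degree hypothesis.

Each of the next two sections begins with a structural lemma and then colors the graph by the method of Galvin~\cite{Ga}. We recall that method here. Suppose each vertex of a bipartite multigraph ranks its incident edges. A matching $N$ is {\it stable} if every edge $e\notin N$ has an end that prefers an edge of $N$ to $e$. A stable matching always exists~\cite{GS,Ga}. Galvin takes the colors one at a time, and gives each to a stable matching among the uncolored edges whose lists contain it. This properly colors all edges, provided that each list is longer than the total number of edges preferred to its edge at the two ends.

To avoid confusion with $G$, we call the vertices of our auxiliary bipartite multigraphs {\it nodes}. A set is {\it rainbow} if its members have distinct colors.

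\section{Planar implies $\lcl(G)\le\ceil{\frac{\Delta(G)}2}+C$}
\label{sec2}

Three known ideas enter the proof. Common neighbors of two vertices are treated as parallel edges of a multigraph, as in work on squares of planar graphs~\cite{HHMR}. Such edges are colored frugally by combining a balanced orientation with Galvin's method, as in~\cite{AEH}. Acyclicity comes from a vertex order, as in~\cite{KY}. Our task is to satisfy all the remaining constraints at only a constant cost.

Let $G$ be a plane graph. Given a linear order on $V(G)$, let $W(v)$ be the set of vertices $u$ such that some walk of length at most 4 from $v$ to $u$ has no vertex smaller than $u$. Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS} proved that the weak $r$-coloring number of a planar graph is at most $\binom{r+2}2(2r+1)$. For $r=4$, this says that some order has $|W(v)|\le b$ for all $v$, where $b=135$. Fix such an order.

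The {\it parents} of a vertex $x$ are its neighbors that are smaller than $x$. For $u<v$, the {\it class} $X(u,v)$ consists of the vertices whose two smallest parents are $u$ and $v$. This class and each of its members $x$ have {\it anchor} $a(x)=v$. A vertex $x$ with at most one parent is {\it single}, and its anchor is $a(x)=x$. Thus $a(x)\le x$ always. For a neighbor $x$ of $w$, we have $a(x)\ge w$ exactly when $w$ is the smallest or second smallest parent of $x$.

Distinct vertices $x$ and $y$ {\it clash} if they are adjacent or have a common neighbor $w$ with $w>\min\{a(x),a(y)\}$.

\begin{lemma}\label{structure}
The following hold.
\begin{enumerate}
\item[(i)] Each vertex is the anchor of fewer than $b$ nonempty classes.
\item[(ii)] Each class has a cyclic order in which clashing vertices are at most two steps apart.
\item[(iii)] If $X$ is a class with anchor $v$, then at most $7b^2$ vertices $y\notin X$ with $a(y)\le v$ clash with a vertex of $X$. If $v$ is single, then at most $7b^2$ vertices $y$ with $a(y)<v$ clash with $v$.
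\item[(iv)] If $u'<u$ and both $X(u',v)$ and $X(u,v)$ are nonempty, then $u'\in W(u)$.
\item[(v)] For each $u$, at most $2b^2$ vertices $v$ admit $u_1<u_2<u$ such that $X(u_1,v)$, $X(u_2,v)$, and $X(u,v)$ are all nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in X(u,v)$, then the walk $vxu$ shows that $u\in W(v)\setminus\{v\}$. This proves (i). If also $x'\in X(u',v)$ with $u'<u$, then the walk $uxvx'u'$ proves (iv).

List a class $X(u,v)$ as $y_1,\ldots,y_n$, in the cyclic order of the edges at $u$. For $n\ge2$, the paths $uy_iv$ cut the sphere into regions bounded by the cycles $uy_ivy_{i+1}$. Every edge of $G-\{u,v\}$ lies in the closure of one region. So successive visits of a walk in $G-\{u,v\}$ to the class occur at equal or cyclically consecutive vertices. If the walk starts outside the class, then its first visit is to one of the two vertices $y_i$ on the boundary of its starting region. Clashing members of $X(u,v)$ are within distance 2 in $G-\{u,v\}$, so (ii) follows. We also see that
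\begin{equation}\label{seven}
\mbox{at most 7 members of $X(u,v)$ are within distance 3 of any given vertex in $G-\{u,v\}$.}
\end{equation}

For (iii), put $X=\{v\}$ in the second case. Suppose $y$ is one of the vertices being counted, that it clashes with $x\in X$, and that $v'=a(y)$. Then $x$ and $y$ are adjacent or have a common neighbor $w>v'$. So we can walk from $v$ through $x$ and $y$ to $v'$ in at most four steps, using no vertex smaller than $v'$. Thus $v'\in W(v)$. Given $v'$, either $y=v'$ or $y$ lies in one of fewer than $b$ classes $X(u',v')\ne X$. Fix such a class. If $v'<v$, let $z=v$. If $v'=v$, then $X=X(u,v)$ for some $u\ne u'$, and we let $z=u$. In both cases $z\notin\{u',v'\}$, and the vertices $x$, $y$, and $w$ (if present) are larger than $v'$. So $y$ is within distance 3 of $z$ in $G-\{u',v'\}$. By (\ref{seven}), there are at most $b(1+7(b-1))\le7b^2$ choices for $y$ in all.

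For (v), note that (iv) leaves at most $b^2/2$ choices for the pair $u_1,u_2$. Fix one. For each corresponding $v$, choose a star with center $v$ and one leaf in each of the three classes. This star avoids $u_1,u_2,u$ and contains a neighbor of each. If the stars with centers $v<v'$ meet, then $v'$ is a leaf of the first, so $v=a(v')$. Hence each star meets at most one star with a smaller center, and the intersection graph of the stars is a forest. Any five stars would therefore include three disjoint ones, giving a $K_{3,3}$-minor. So each pair accounts for at most four vertices $v$.
\end{proof}

In Galvin's method, an edge that misses a color is compensated, because an edge preferred to it gets colored. Extra constraints can force us to cancel an edge of the stable matching, and then this compensation is lost. The next lemma pays for cancellations by withdrawing a few highly ranked edges from the matchings. A withdrawn edge is colored when one designated end of it is left vacant.

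The setting is as follows. Let $H$ be a bipartite multigraph whose edges are partitioned into linearly ordered {\it blocks}, each consisting of parallel edges. One end of each block, and of its edges, is the {\it home}; the other is the {\it far end}. In each block $B$, some $s(B)$ edges are {\it spare} and the rest are {\it regular}. For a node $U$, let $R(U)$ consist of the regular edges at $U$ and the spare edges with home $U$.

Let $F$ be a graph with vertex set $E(H)$ in which no two members of a block are adjacent. Let $Z(e)$ be the set of $F$-neighbors of $e$ in blocks earlier than that of $e$. Let $Z(B)$ be the union of $Z(e)$ over the {\it regular} edges $e$ of $B$.

\begin{lemma}\label{spare}
Suppose that $\Delta(H)\le D$, that each node $U$ has a set $Y(U)$ of at most $m$ edges of $H$, and that
\begin{enumerate}
\item[(a)] $|Z(e)|\le m$ for every spare edge $e$;
\item[(b)] $|Z(B)\setminus Y(U)|\le s(B)$ and $Z(B)\subseteq Y(V)$ for every block $B$ with home $U$ and far end $V$.
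\end{enumerate}
Then $E(H)$ can be colored from any lists of size $D+2m$ so that $F$ is properly colored and every set $R(U)$ is rainbow.
\end{lemma}

\begin{proof}
By K\"onig's theorem, we can label the edges with $1,\ldots,D$ so that edges with a common end get distinct labels. Let the nodes on one side prefer smaller labels, and those on the other side prefer larger labels. For each edge $e$, the numbers of edges preferred to $e$ at its two ends sum to at most $D-1$. By permuting labels within blocks, we may assume that the home of each block prefers the spare edges of that block to its regular edges.

We run one round for each color $\alpha$. An edge is {\it active} if, at the start of the round, it is uncolored and has $\alpha$ in its list. Choose a stable matching $N$ in the multigraph of active regular edges. Now scan the active edges one at a time, following the order of the blocks. At any moment, call an edge $f$ {\it spoiled} if some member of $Z(f)$ has already received $\alpha$. When we scan $e$, we give it $\alpha$ exactly when $e$ is not spoiled and one of the following holds:
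\begin{itemize}
\item $e$ is regular and $e\in N$;
\item $e$ is spare with home $U$, no spare edge with home $U$ has yet received $\alpha$, and the edge of $N$ at $U$, if there is one, is spoiled.
\end{itemize}
All members of $Z(f)$ lie in blocks before that of $f$. So an edge that is spoiled at any moment of the round does not receive $\alpha$. It follows that $F$ is properly colored and that each $R(U)$ is rainbow.

Say that $e$ {\it fails} in a round if it is active but remains uncolored. For each $e$ we find a set of fewer than $D+2m$ edges, some member of which is colored in every round in which $e$ fails. No edge is colored twice, so $e$ cannot fail for every color in its list.
\bigskip

{\bf Case 1: $e$ is regular.}
For each end $U$ of $e$, let $A_U$ be the set of regular edges that $U$ prefers to $e$. Let $Q_U$ be the union of $A_U$ and the sets $Z(B)$, over all blocks $B$ that meet $A_U\cup\{e\}$. Suppose $e$ fails. By stability, $N$ contains an edge $f\in A_U\cup\{e\}$ for some end $U$. Either $f$ is colored, in which case $f\in A_U$, or $f$ is spoiled. In both cases a member of $Q_U$ is colored.

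By (b), we have $|Q_U|\le|A_U|+m+\sum s(B)$, where the sum is over the blocks with home $U$ that meet $A_U\cup\{e\}$. The node $U$ prefers every spare edge of these blocks to $e$. So $|Q_U|$ is at most $m$ plus the number of edges that $U$ prefers to $e$. The two sets $Q_U$ together thus have at most $D-1+2m$ members.
\bigskip

{\bf Case 2: $e$ is spare.}
Let $B_0$ be the block of $e$, and let $U$ be its home. Suppose $e$ fails. Then either a member of $Z(e)$ is colored, or a spare edge with home $U$ that precedes $e$ is colored, or $N$ has an edge $f$ at $U$ that is not spoiled when $e$ is scanned. In the last case, either $f$ is colored or some member of $Z(f)$ is colored after $e$ is scanned. The latter can happen only if the block of $f$ is later than $B_0$.

So we take the union of $Z(e)$, the spare edges with home $U$ that precede $e$, the regular edges at $U$, and the sets $Z(B)$ for blocks $B$ at $U$ later than $B_0$. Here we use the same scanning order in all rounds. By (b), these sets $Z(B)$ together have at most $m+\sum s(B)$ members, where the sum is over the later blocks with home $U$. The spare edges counted by this sum, the spare edges preceding $e$, and the regular edges at $U$ are distinct edges at $U$, none equal to $e$. With (a), the union has at most $D-1+2m$ members.
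\end{proof}

We now combine the two lemmas. For linear coloring only $k=2$ is needed, and then the proof has just one layer.

\begin{theorem}\label{planar}
Let $k$ and $M$ be positive integers with $k$ even. Every planar graph $G$ with $\Delta(G)\le M$ has an acyclic $k$-frugal coloring from any lists of size $\ceil{\frac Mk}+C$.
\end{theorem}

\begin{proof}
Let $D=\ceil{M/k}$ and $h=7b^2+4$. Form a multigraph $H_0$ whose {\it edges} are the vertices of $G$, as follows. Start with the vertex set $V(G)$. Each member of $X(u,v)$ is an edge joining $u$ and $v$. A single vertex with parent $u$ is an edge joining $u$ to a new vertex. A vertex with no parent is an edge joining two new vertices. The edges of $H_0$ at $w\in V(G)$ are the neighbors $x$ of $w$ with $a(x)\ge w$, so $\Delta(H_0)\le M\le kD$. By Petersen's 2-factor theorem, $H_0$ decomposes into $k/2$ {\it layers}, each with maximum degree at most $2D$.
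\bigskip

{\bf Step 1: Orienting a layer.}
Fix a layer. The {\it bundles} of a vertex $v$ are the nonempty intersections of this layer with the classes $X(u,v)$, listed in increasing order of $u$. Suppose $v$ has at least two bundles, and the first two join it to $u_1<u_2$. Pair each edge of the smaller of these two bundles with a different edge of the other (break ties arbitrarily). This gives edge-disjoint paths $u_1vu_2$.

For each pair $u_1<u_2$, list all the paths so formed from $u_1$ to $u_2$, keeping those with the same middle vertex consecutive. If there are $n$ paths, direct the first $\floor{n/2}$ toward $u_2$ and the last $\floor{n/2}$ toward $u_1$. Call a middle vertex {\it exceptional} unless all its paths are directed in this way, toward the same end. Each pair $u_1,u_2$ has at most one exceptional vertex.

So far every vertex has equal indegree and outdegree. Using Euler tours, orient the remaining edges of the layer so that indegree and outdegree differ by at most 1 at each vertex. All indegrees and outdegrees in the layer are now at most $D$.

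Call a bundle of $v$ {\it rare} if it is third or later in the list, or if it is second and $v$ is exceptional. By Lemma~\ref{structure}(iv,v), for each $u$ at most $2b^2+b$ of the classes $X(u,v)$ give a rare bundle in this layer.

Each $v$ has at most two bundles that are not rare. If it has two, then the smaller is directed entirely toward $v$ or entirely away from $v$. We call that bundle {\it thin} and the other {\it thick}. If $v$ has only one bundle that is not rare, we call it thick.
\bigskip

{\bf Step 2: Blocks and spare edges.}
In each layer, split every vertex into two nodes, one taking its outgoing edges and one taking its incoming edges. Together the layers give a bipartite multigraph $H$ with $E(H)=V(G)$ and $\Delta(H)\le D$. Each vertex of $G$ has $k$ nodes.

Each single vertex is a block. The members of a class that have the same layer and the same direction also form a block. The members of a class are parallel in $H_0$, so we may permute them to make each block an interval in the cyclic order of Lemma~\ref{structure}(ii). The home of a block is its end belonging to the smallest parent of its members; for a vertex with no parent, choose either end. A block is {\it rare} if it lies in a rare bundle.

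Fix a vertex $v$ and a layer. Name the two corresponding nodes $V$ and $V'$ so that the thin bundle of $v$, if it exists, is a block $B_1$ with far end $V$. The thick bundle splits into a block $B_2$ with far end $V$ and a block $B_3$ with far end $V'$. Any of $B_1,B_2,B_3$ may be empty, and is then ignored.

Order the blocks by anchor. Among blocks with anchor $v$, put $\{v\}$ first if $v$ is single. Then take the layers in turn, and within each layer take $B_1,B_2,B_3$, followed by the rare blocks.

Every single vertex is spare, and rare blocks have no spare edges. In $B_j$ we declare $\min\{jh,|B_j|\}$ edges to be spare. The spare edges of $B_j$ still need a node of $v$, so we {\it send} those of $B_1$ to $V$, and those of $B_2$ and $B_3$ to $V'$. Let $S(U)$ be the set of edges sent to a node $U$, and let $R^*(U)=R(U)\cup S(U)$. Note that $|S(U)|\le5h$.

Finally, join $x$ and $y$ in $F$ if they lie in different blocks and either they clash, or $x\in S(U)$ and $y\in R^*(U)$ for some node $U$.
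\bigskip

{\bf Step 3: The hypotheses of Lemma~\ref{spare}.}
For a block $B$, let $Z_0(B)$ be the set of vertices in earlier blocks that clash with a member of $B$. By Lemma~\ref{structure}(ii), at most four of them share a class with $B$. By Lemma~\ref{structure}(iii), there are at most $7b^2$ others. So $|Z_0(B)|\le h$.

We claim that if $x\in S(U)$, then no member of $R(U)$ lies in a block earlier than that of $x$. Let $v=a(x)$, so that $U$ is a node of $v$. Edges with home $U$ have anchor larger than $v$. Now consider the blocks with far end $U$. If $U=V$, then $x\in B_1$, and these blocks are $B_1$, $B_2$, and rare blocks. If $U=V'$, then $x\in B_2\cup B_3$, and these blocks are $B_3$ and rare blocks. This proves the claim.

Consequently, for each $x$ in a block $B$,
\begin{equation}\label{Z}
Z(x)\subseteq Z_0(B)\cup\bigcup_{U:\,x\in R^*(U)}S(U).
\end{equation}
At most two nodes $U$ occur in this union. When $x$ is regular, they are the two ends of $B$. Hence $|Z(x)|\le11h$ for all $x$, and $|Z(B)|\le11h$ for all $B$.

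Let $Y(U)$ be the union of $S(U)$, the sets $Z(B)$ for all blocks with far end $U$, and the sets $Z(B)$ for all rare blocks with home $U$. There are at most $b$ blocks of the first kind, by Lemma~\ref{structure}(i), and at most $2b^2+b$ of the second. So $|Y(U)|\le m$, where $m=11h(2b^2+2b+1)<10^{11}$. Condition (a) follows as well.

Condition (b) holds by definition at far ends and for rare blocks. It is trivial for blocks without regular edges, since they have $Z(B)=\emptyset$. It remains to consider the home $U$ of a block $B_j$ that has a regular edge, and hence has $s(B_j)=jh$. By (\ref{Z}), a member of $Z(B_j)\setminus S(U)$ either lies in $Z_0(B_j)$ or was sent to the far end of $B_j$ from an earlier block. For $j=1$ there are no edges of the latter kind. For $j\in\{2,3\}$ they are the spare edges of $B_{j-1}$. Thus $|Z(B_j)\setminus Y(U)|\le h+(j-1)h=s(B_j)$.
\bigskip

{\bf Step 4: The coloring.}
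Since $2m\le C$, Lemma~\ref{spare} colors $V(G)=E(H)$ from the given lists. Each block is rainbow, as it is contained in $R(U)$ for its home $U$. By the definition of $F$, clashing vertices therefore get distinct colors, and every set $R^*(U)$ is rainbow. In particular, the coloring of $G$ is proper.

Let $w$ be the largest vertex of a cycle in $G$. Its two neighbors on the cycle have anchors smaller than $w$, so they clash. Thus the cycle has at least three colors.

Now let $w$ be any vertex. A neighbor $x$ with $a(x)<w$ clashes with every other neighbor of $w$, so its color appears only once in $N(w)$. Every neighbor $x$ with $a(x)\ge w$ lies in $R^*(U)$ for one of the $k$ nodes $U$ of $w$. Hence no color appears more than $k$ times in $N(w)$.
\end{proof}

Taking $k=2$ gives Theorem~\ref{main}(1). Taking $k=4$ and applying a reduction from~\cite{AEH} gives $\chi(G^2)\le\frac32\Delta(G)+O(1)$ for planar $G$. That consequence is not new: the recent preprint~\cite{Weg} proves Wegner's conjectured bound $\floor{\frac32\Delta(G)}+1$ for large $\Delta(G)$.

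We have not determined the best constant in Theorem~\ref{main}(1). We know no example that rules out $\lcl(G)\le\ceil{\Delta(G)/2}+2$ for all planar graphs with large $\Delta(G)$. Our argument does not reach this bound, since every node pays for its set $Y(U)$.

\section{$\mad(G)<4-\eps$ and large $\Delta(G)$ imply $\lcl(G)=\ceil{\frac{\Delta(G)}2}+1$}
\label{sec3}

Fix $0<\eps<4$. Let $t=\ceil{32/\eps}$ and $T=8t^8$, and let $M\ge10t^9$ be an integer. Since $t\ge4$, we have $M-T\ge tT$. A vertex is {\it tight} if its degree exceeds $M-T$.

The reducible configuration in this section can have unbounded size. The use of such configurations together with list edge coloring of bipartite multigraphs goes back to Borodin, Kostochka, and Woodall~\cite{BKW}; see also~\cite{BLP} for squares of sparse graphs. We also need a theorem of Haxell~\cite{Ha}: given disjoint vertex sets of size at least $2d$ in a graph with maximum degree at most $d$, where $d\ge1$, we can choose one vertex from each set so that the chosen vertices are independent.

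\begin{lemma}\label{madlemma}
If $G$ is a graph with $\mad(G)<4-\eps$, then there are nonempty sets $P\subseteq S\subseteq V(G)$ such that
\begin{enumerate}
\item[(i)] every vertex of $S$ has degree at most $t$ and has at most one neighbor outside $S$;
\item[(ii)] distinct vertices of $P$ are at distance at least 7 in $G[S]$;
\item[(iii)] every tight vertex with a neighbor in $S$ has at least $4t^2$ neighbors in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. We grow a set $R$, starting with all vertices of degree more than $t$; these include the tight vertices. Apply the following rules for as long as possible.
\begin{enumerate}
\item[(R1)] If a vertex outside $R$ has at least two neighbors in $R$, add it to $R$.
\item[(R2)] If a tight vertex has at least one but fewer than $T$ neighbors outside $R$, add them all to $R$.
\end{enumerate}
Initially $|R|<4n/t$. There are fewer than $4n/(tT)$ tight vertices, and each triggers (R2) at most once. So fewer than $8n/t$ vertices enter $R$ other than by (R1). Each use of (R1) adds at least two edges to $G[R]$. If the process ended with $R=V(G)$, then the average degree of $G$ would exceed $4(1-8/t)\ge4-\eps$. Hence $S=V(G)\setminus R$ is nonempty, and it satisfies (i).

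If no tight vertex has a neighbor in $S$, let $P$ consist of any one vertex of $S$. Otherwise, each tight vertex with a neighbor in $S$ has at least $T$ such neighbors. From them choose $4t^2$ disjoint sets of size $2t^6$. By (i), the sets chosen for different tight vertices are disjoint. Join two vertices of $S$ when their distance in $G[S]$ is at most 6. The resulting graph has maximum degree at most $t^6$, and Haxell's theorem gives the set $P$.
\end{proof}

Together with the lower bound from the introduction, the next theorem gives Theorem~\ref{main}(2) when $M=\Delta(G)$.

\begin{theorem}\label{madthm}
Let $M\ge10t^9$ be an integer. If $\mad(G)<4-\eps$ and $\Delta(G)\le M$, then $\lcl(G)\le\ceil{\frac M2}+1$.
\end{theorem}

\begin{proof}
Let $D=\ceil{M/2}$. Take a counterexample $G$ with fewest vertices, together with lists of size $D+1$ from which it has no linear coloring. Let $P$ and $S$ be given by Lemma~\ref{madlemma}.

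Call the vertices of $P$ {\it centers}. The {\it ball} of a center consists of the vertices within distance 2 of it in $G[S]$. Each ball has at most $t^2+1$ vertices, and distinct balls are at distance at least 3 in $G[S]$. Let $Q$ be the union of the balls. Choose $x_0\in P$, color $G-x_0$ linearly, and erase all colors on $Q$. Call the vertices outside $Q$ {\it old}.
\bigskip

{\bf Step 1: Coloring $Q$.}
Consider a vertex $r\notin S$ with $p$ old neighbors and $q\ge1$ neighbors in $Q$. No color appears three times on its old neighbors, so they split into two rainbow sets of sizes $\ceil{p/2}$ and $\floor{p/2}$. Add $\floor{q/2}$ of the neighbors in $Q$ to the first set, and the other $\ceil{q/2}$ to the second. This partitions $N(r)$ into two {\it groups}, each of size at most $\ceil{d(r)/2}\le D$.

If $r$ is tight, then by Lemma~\ref{madlemma}(iii) we can arrange that each group contains at least $2t^2$ centers. If $r$ is not tight, then each group has size at most $D-T/2\le D-2t^2$. Each $y\in Q$ with no neighbor outside $S$ forms a group by itself. By Lemma~\ref{madlemma}(i), every vertex of $Q$ lies in exactly one group.

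Form a bipartite multigraph whose nodes are the balls and the groups. Each $y\in Q$ is an edge joining its ball to its group. Each ball ranks its center first, and each group ranks its centers last.

We now shorten the list of each $y\in Q$. If $y$ has a neighbor $r\notin S$, delete the color of $r$ and the colors of the old vertices in the group of $y$. If $y$ is not a center, also delete the color of every old vertex that is adjacent to $y$ or shares with $y$ a neighbor in $S$. There are at most $t^2$ such vertices.

Suppose that the group of $y$ has $i$ old vertices and $j$ vertices in $Q$, so $i+j\le D$. If $y$ is a center, then it keeps at least $D-i\ge j$ colors, and at most $j-1$ edges are preferred to it.

If $y$ is not a center, then it keeps at least $D-i-t^2$ colors, and at most $t^2$ edges are preferred to it at its ball. Its group either contains $2t^2$ centers or has $i+j\le D-2t^2$. In both cases, at most $D-i-2t^2-1$ edges are preferred to $y$ at its group.

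So every list is longer than the number of preferred edges. By Galvin's method, we can color $Q$ from the shortened lists so that every ball and every group is rainbow.
\bigskip

{\bf Step 2: The coloring is linear.}
We first note the following property.
\begin{quote}
$(*)$ Suppose that $y\in Q$, and that $y'\ne y$ is adjacent to $y$ or shares with $y$ a neighbor in $S$. If $y$ and $y'$ have the same color, then $y$ is a center, $y'\notin S$, and $y'$ is not adjacent to $y$.
\end{quote}
Indeed, if $y'\in Q$, then $y$ and $y'$ lie in the same ball and have distinct colors. So $y'$ is old. By the way we shortened the lists, $y$ is then a center. Hence $y'\notin S$, since otherwise $y'$ would lie in the ball of $y$. Finally, $y'$ is not adjacent to $y$, since its color would then have been deleted. This proves $(*)$. In particular, the coloring is proper.

Next we check that it is 2-frugal. The neighborhood of a vertex outside $S$ either consists of old vertices or is the union of two rainbow groups. So let $z\in S$. No color appears three times on the old neighbors of $z$. (For $z=x_0$, this holds because $x_0$ has at most one old neighbor.) By $(*)$, a neighbor of $z$ in $Q$ can share its color with no other neighbor of $z$, except possibly the one outside $S$. So no color appears three times in $N(z)$.

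Finally, suppose some cycle has only two colors. It must contain a vertex $y\in Q$. At least one of the two neighbors of $y$ on the cycle lies in $S$; call it $z$, and call the other $z'$. The vertex following $y,z$ on the cycle has the same color as $y$, so $(*)$ shows that $y$ is a center. Hence $z\in Q$ and $z$ is not a center. But $z$ and $z'$ have the same color and share the neighbor $y\in S$, contrary to $(*)$.

Thus $G$ has a linear coloring from its lists, a contradiction.
\end{proof}

By Euler's formula, planar graphs with girth at least 5 have $\mad(G)<10/3$. Take $\eps=2/3$, so that $t=48$ and $10t^9<2\cdot10^{16}$. This gives Theorem~\ref{main}(3).

\begin{cor}
Every planar graph $G$ with girth at least 5 and $\Delta(G)\ge2\cdot10^{16}$ has $\lc(G)=\lcl(G)=\ceil{\frac{\Delta(G)}2}+1$.
\end{cor}

\end{document}
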